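\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{An exact closure of the Master Equation at the spinodal of the diluted ferromagnetic p-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cavity Master Equation (CME) is an approximate closure of Glauber dynamics. For the diluted $p$-spin ferromagnet it departs from simulations just above the spinodal temperature $T_{ms}$. We give a closure that is asymptotically exact there. For every $p\ge3$ and every connectivity $d\ge3$ we prove that, after a small temperature step near the spinodal, the rescaled magnetization on the Bethe lattice obeys one closed differential equation. Its kinetic coefficient is a positive variational infimum that no finite set of local observables attains. The lifetime of the ordered state diverges as $(T-T_{ms})^{-1/2}$, and we determine the prefactor.
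\end{abstract}

\maketitle

Many systems linger in a state that has just lost its stability. Superheated crystals, magnets in a reversed field and iterative decoders near threshold all show a long plateau followed by a sudden decay. Predicting the length of this plateau from the microscopic rules is a basic test for a theory of dynamics.

For spins $\sigma_i=\pm1$ that flip one at a time with rates $r_i$, those rules are contained in the Master Equation
\begin{equation}
\frac{dP(\sigma)}{dt}=\sum_i\big[r_i(\sigma^i)P(\sigma^i)-r_i(\sigma)P(\sigma)\big],
\label{eq:ME}
\end{equation}
where $\sigma^i$ is $\sigma$ with spin $i$ reversed. In fully connected ferromagnets it closes on the magnetization, and the plateau length diverges with exponent $1/2$ \cite{Binder}. On sparse graphs it generates an infinite hierarchy of equations for local probabilities.

The hierarchy can be cut by assuming equipartition at fixed values of a few observables \cite{SW,Hatchett}, or by simplifying the dynamic cavity equations, which gives the CME \cite{CME}. Aurell, Dom\'{\i}nguez, Machado and Mulet extended the CME to multi-spin interactions \cite{source}. Starting from an ordered state, they found agreement with Monte Carlo except at intermediate times just above $T_{ms}$. Later closures are more accurate \cite{AMM,MMR}, but their error is also uncontrolled. Matrix product methods approximate the cavity equations systematically, over a finite horizon or in a steady state \cite{MP}. To our knowledge, none of these methods has established the exponent or the prefactor of the spinodal lifetime at fixed connectivity.

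In this work we obtain both, with no closure hypothesis. We prove that near the spinodal the error of the cavity factorization is controlled by the entropy production. We then construct an observable whose evolution is insensitive to that error. The proofs are in the Supplementary Material.

The model is defined on the infinite Bethe lattice in which each plaquette $a$ has $p\ge3$ sites and each site belongs to $d\ge3$ plaquettes. Writing $\hat\sigma_S=\prod_{j\in S}\sigma_j$, the Hamiltonian and the Glauber rates are
\begin{equation}
H=-\sum_a\hat\sigma_a,\qquad r_i=\tfrac12(1-\sigma_i\bar\sigma_i),
\end{equation}
with $\bar\sigma_i=\tanh(\beta\sum_{a\ni i}\hat\sigma_{a\setminus i})$. This is the limit, at fixed time, of the dynamics on large random regular hypergraphs with locally convergent initial states. We call $\nu_t$ the law at time $t$ and $m(t)$ its magnetization. Averages are written $\nu_t(f)$, and $f$ is \emph{local} if it depends on finitely many spins.

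Let $\rho_{\beta,m}$ be the Bethe measure, that is, the Markov field on the tree, with plaquette marginal
\begin{equation}
q(\sigma_a)\propto\exp\Big(\beta\hat\sigma_a+h\sum_{i\in a}\sigma_i\Big),\qquad h>0 .
\end{equation}
We label it by its magnetization $m=\tanh(h+u)$, where $\tanh u=\tanh\beta\,\tanh^{p-1}h$. It is a Gibbs measure in the external field $B=h-(d-1)u$, measured in units of temperature. The ferromagnetic states solve $B=0$. They disappear at a point $(\beta_*,m_*)$, with $\beta_*=1/T_{ms}$, near which
\begin{equation}
B(\beta,m)=A_1(\beta_*-\beta)+A_2(m-m_*)^2+\dots
\label{eq:B}
\end{equation}
The constants $A_1,A_2>0$ are given in (\ref{eq:A}). We write $\mu=\rho_{\beta_*,m_*}$.

One more constant is needed for the dynamics. Label the sites by the free product $\Gamma=C_1*\dots*C_d$ of cyclic groups of order $p$, so that the plaquettes are the cosets $\gamma C_c$. Let $o$ be the identity and $\gamma f$ the translate of $f$. For local $f$ put
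\begin{equation}
f'=\partial_m\rho_{\beta_*,m}(f)\big|_{m_*},\quad
\cE(f)=\mu\Big(\Var_o\sum_{\gamma\in\Gamma}\gamma f\Big).
\end{equation}
Here $\Var_o$ is the variance over $\sigma_o$ with all other spins fixed, so only finitely many translates contribute. The kinetic coefficient is
\begin{equation}
\Lambda=\inf\{\cE(f):\ f\text{ local},\ f'=1\}.
\label{eq:Lambda}
\end{equation}

\begin{theorem}
(i) $\Lambda>0$, and the infimum (\ref{eq:Lambda}) is not attained.

(ii) Fix real $\kappa$ and $y_0$ and let $\varepsilon\to0$. Run the dynamics at $\beta=\beta_*-\kappa\varepsilon^2$ from $\nu_0=\rho_{\beta_0,m_0}$, where $\beta_0=\beta_*+O(\varepsilon^2)$ and $m_0=m_*+y_0\varepsilon+o(\varepsilon)$. Let $y$ solve
\begin{equation}
\frac{dy}{d\tau}=-\Lambda\,(A_1\kappa+A_2y^2),\qquad y(0)=y_0,
\label{eq:ODE}
\end{equation}
on its maximal interval $[0,\tau_*)$. Then, uniformly for $\tau=\varepsilon t$ in compact subsets of this interval,
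\[
[m(t)-m_*]/\varepsilon\to y(\tau),
\]
and $\nu_t(g)=\rho_{\beta,m(t)}(g)+O(\varepsilon^{3/2})$ for every local $g$.

(iii) Let $t_\eta$ be the first time at which $m(t)=m_*-\eta$. If $\tau_*<\infty$, then $\varepsilon t_\eta\to\tau_*$ for every sufficiently small fixed $\eta>0$.
\end{theorem}

The whole hierarchy thus reduces to $\dot m=-\Lambda B(\beta,m)$, on both sides of the transition. Consider a heating experiment, in which the ferromagnet is equilibrated at $\beta_0\ge\beta_*$ and a small step takes it to $\beta<\beta_*$. If $\kappa_0=(\beta_0-\beta_*)/(\beta_*-\beta)$ is held fixed, the solution of (\ref{eq:ODE}) is a tangent, and
\begin{equation}
t_\eta\sim\frac{\pi/2+\arctan\sqrt{\kappa_0}}{\Lambda\sqrt{A_1A_2(\beta_*-\beta)}} .
\label{eq:life}
\end{equation}

The theorem also shows why the plateau is hard for closures. The factorized measure becomes exact as $\varepsilon\to0$, but the driving force is only of order $\varepsilon^2$. Corrections of that order to the factorization change the velocity by a finite factor. We remove their effect by following a near-minimizer of (\ref{eq:Lambda}) instead of the magnetization.

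Corrected observables of this kind, and variational Green--Kubo formulas, are familiar from hydrodynamic limits and interface motion on $\mathbb Z^d$ \cite{KV,Spohn}. The block averaging used there fails on a tree, where a block is comparable in size to its boundary. We replace it by a contraction argument for the exact cavity probabilities. It draws on the annealed entropy of Bowen \cite{Bowen}, on free energy arguments like those of \cite{Shriver,Hu}, and on a variant of the correlation bound of \cite{BGHV}.

Let us now take $p=3$ and $d=4$, which gives the value $T_{ms}=1.63$ of \cite{source,Franz}. Here
\begin{gather*}
\sinh2\beta_*=\tfrac{9\sqrt3}{10},\qquad m_*=\tfrac{\sqrt{21}}5,\\
A_1=\tfrac53,\qquad A_2=\tfrac{625\sqrt{21}}{256}.
\end{gather*}
Restricting (\ref{eq:Lambda}) to functions on a ball is a finite linear problem. As the ball grows, its value decreases to $\Lambda$ without reaching it, so each ball gives a rigorous lower bound on the prefactor in (\ref{eq:life}). Already $f=\sigma_o$ gives $\Lambda<0.1073$. Starting from the state at $T_{ms}$, we therefore have $t_\eta>5.5\,(T-T_{ms})^{-1/2}$ for $T$ close enough to $T_{ms}$. For comparison, the usual formal slow-mode reduction of the CME gives (\ref{eq:ODE}) with $0.140$ in place of $\Lambda$, which is too large by at least $30\%$.

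Our result concerns small temperature steps and follows the magnetization until it has dropped by a fixed amount. It does not cover a quench from the fully polarized configuration, the final approach to the paramagnet, or the glassy phase.

To summarize, Glauber dynamics of the diluted $p$-spin ferromagnet has an exact one-dimensional closure at its spinodal. The Bethe free energy supplies the force, and (\ref{eq:Lambda}) supplies the kinetic coefficient. The lifetime exponent is the mean-field one, while the prefactor depends on correlations at all distances.

\begin{thebibliography}{99}
\bibitem{Binder} K. Binder, Phys. Rev. B \textbf{8}, 3423 (1973); T. Mori, S. Miyashita and P. A. Rikvold, arXiv:0905.0089.
\bibitem{SW} G. Semerjian and M. Weigt, arXiv:cond-mat/0402451.
\bibitem{Hatchett} J. P. L. Hatchett, I. P\'erez Castillo, A. C. C. Coolen and N. S. Skantzos, Phys. Rev. Lett. \textbf{95}, 117204 (2005).
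\bibitem{CME} E. Aurell, G. Del Ferraro, E. Dom\'{\i}nguez and R. Mulet, arXiv:1607.06959.
\bibitem{source} E. Aurell, E. Dom\'{\i}nguez, D. Machado and R. Mulet, arXiv:1802.00298.
\bibitem{AMM} E. Aurell, D. Machado and R. Mulet, arXiv:2211.09692.
\bibitem{MMR} D. Machado, R. Mulet and F. Ricci-Tersenghi, arXiv:2307.00882.
\bibitem{MP} T. Barthel, C. De Bacco and S. Franz, Phys. Rev. E \textbf{97}, 010104 (2018); S. Crotti and A. Braunstein, arXiv:2303.17403; S. Crotti, T. Barthel and A. Braunstein, arXiv:2411.19100.
\bibitem{KV} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. \textbf{104}, 1 (1986); C. Kipnis and C. Landim, \textit{Scaling Limits of Interacting Particle Systems} (Springer, 1999).
\bibitem{Spohn} H. Spohn, J. Stat. Phys. \textbf{71}, 1081 (1993).
\bibitem{Bowen} L. Bowen, Groups Geom. Dyn. \textbf{4}, 419 (2010); T. Austin, L. Bowen and C. Shriver, arXiv:2312.17387.
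\bibitem{Shriver} C. Shriver, arXiv:2011.00653.
\bibitem{Hu} K. Hu and K. Ramanan, arXiv:2412.07710.
\bibitem{BGHV} \'A. Backhausz, B. Gerencs\'er, V. Harangi and M. Vizer, Combin. Probab. Comput. \textbf{27}, 1 (2018).
\bibitem{Franz} S. Franz, M. M\'ezard, F. Ricci-Tersenghi, M. Weigt and R. Zecchina, Europhys. Lett. \textbf{55}, 465 (2001).
\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields \textbf{131}, 311 (2005).
\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics II} (Academic Press, 1975), Theorem X.39.
\end{thebibliography}

\onecolumngrid

\section{Supplementary Material}

\subsection{Notation and statics}

Put $b=(d-1)(p-1)$. Distances are counted in plaquettes, and $V_n$ is the ball of radius $n$ around $o$. The parameters $(\beta,m)$ and $(\beta_0,m_0)$ stay in a small fixed neighborhood of the spinodal. Unless stated otherwise, $C$ and the constants hidden in $\lesssim$ depend only on $p$ and $d$. The generator is $L_\beta=\sum_i(E_i-1)$, where $E_i$ is the heat-bath average over $\sigma_i$, and $L=L_{\beta_*}$. The law $\nu_t$ is invariant under all automorphisms of the lattice.

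An \emph{edge} is a pair $e=(i,a)$ with $i\in a$. Its \emph{branch} consists of the sites reached from $i$ through $a$. We write $O_e$ for all the remaining spins, including $\sigma_i$. The $b$ children of $e$ are the edges $(j,a')$ with $j\in a\setminus i$ and $a'\neq a$. Generation $k$ below $e$ has $b^k$ edges.

The equation $B=0$ reads $\tanh\beta=\tanh(h/(d-1))/\tanh^{p-1}h$. The right side tends to $\infty$ as $h\to0$ and to $1$ as $h\to\infty$. Its derivative has the sign of $\sinh(2h)/\sinh(2h/(d-1))-b$, and this ratio increases from $d-1<b$ to $\infty$. So there is a unique minimum $h_*$, whose value is $\tanh\beta_*<1$. It is the only positive solution at $\beta_*$, and $\partial_hB=0$ there. From $du/\sinh2u=d\beta/\sinh2\beta+(p-1)dh/\sinh2h$ we get
\begin{equation}
A_1=\frac{(d-1)\sinh2u_*}{\sinh2\beta_*},\qquad
A_2=\frac{(d-1)\,[(d-1)\coth2h_*-\coth2u_*]}{d^2(1-m_*^2)^2},
\label{eq:A}
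\end{equation}
and $A_2>0$ because $x\coth x$ increases.

Let $\lambda=\Cov_q(\sigma_i,\sigma_j)/(1-m^2)$ for distinct $i,j\in a$. Under $\rho=\rho_{\beta,m}$, spins at distance $n$ have covariance $(1-m^2)\lambda^n$. Computing $\partial_hm$ in two ways gives $\partial_hu=(p-1)\lambda$, so
\begin{equation}
b\lambda=1\quad\text{at the spinodal.}
\label{eq:marginal}
\end{equation}
In particular $b\lambda^2<1$ nearby. Root the tree and expand each $\sigma_j-m$ in the innovations $\sigma_k-m-\lambda(\sigma_{\text{parent}(k)}-m)$ and the centered root spin. Innovations of different plaquettes are orthogonal, and summing over the descendants at distance $n$ is an operator of norm $\lesssim b^{n/2}$ on $\ell^2$. Since $\sum_n\lambda^nb^{n/2}<\infty$,
\begin{equation}
\Var_\rho\Big(\sum_jx_j\sigma_j\Big)\lesssim\sum_jx_j^2 .
\label{eq:var}
\end{equation}

With $S$ the Shannon entropy and $q_i$ the site marginal, the Bethe free energy is
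\[
\Phi(\beta,m)=-\tfrac dp\,[S(q)+\beta q(\hat\sigma_a)]+(d-1)S(q_i).
\]
It satisfies $\partial_m\Phi=d\,h-(d-1)(h+u)=B$.

\subsection{Cluster decomposition}

A \emph{cluster} is a finite, connected, nonempty union of plaquettes. Fix $\rho$. For a cluster $W$, let $H_W$ consist of the functions of $\sigma_W$ that are orthogonal to all functions of one site of $W$ or of a smaller cluster in $W$. By the Markov property, they have zero conditional mean given any site or cluster that does not contain $W$. So the spaces $H_W$ are orthogonal to each other and to all one-site functions. By induction on the support, every local $g$ is a finite sum
\[
g=\text{const}+\sum_ic_i\sigma_i+g^\perp,\qquad g^\perp=\sum_Wg_W,\quad g_W\in H_W,
\]
whose terms depend continuously on $\rho$. On a cluster, $\partial_m\log\rho$ is affine in the spins. Hence $g'=\sum_ic_i$ when $\rho=\mu$.

For $\rho=\mu$ define $\langle g,f\rangle_\cH=\sum_\gamma\mu(g^\perp\,\gamma f^\perp)$, which is a finite sum. A cluster has at most $|W_0|$ translates inside a cluster $W_0$. So if $g$ depends only on $W_0$,
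\begin{equation}
\|g\|_\cH^2\le|W_0|\,\mu(g^2).
\label{eq:Hbound}
\end{equation}

Call $e=(i,a)$ a \emph{tip} of $W$ if $a\subset W$ and $W$ meets the branch of $e$ only in $a\setminus i$. Let $z_W\ge1$ be the number of tips. Divide each $g_W$ equally among its tips, and translate each share so that its tip starts at $o$. This gives
\begin{equation}
g^\perp=\sum_{e=(o,a)}g_e+(\text{finitely many terms }f-\gamma f),\qquad
g_e=\sum_{W\text{ with tip }e}\frac{\tilde g_W}{z_W},\quad \tilde g_W=\sum_\gamma(\gamma g)_W .
\label{eq:tips}
\end{equation}
Each $g_e$ is a local function of $\sigma_{a\setminus o}$ and $O_e$, with zero average under $q(\sigma_{a\setminus o}|\sigma_o)$. At the spinodal, the same regrouping applied to $\|g\|_\cH^2=\sum_W\mu(g_W\tilde g_W)$ gives
\begin{equation}
\|g\|_\cH^2=\sum_{e=(o,a)}\ \sum_{W\text{ with tip }e}\frac{\mu(\tilde g_W^2)}{z_W}\ \ge\sum_{e=(o,a)}\mu(g_e^2).
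\label{eq:tipnorm}
\end{equation}
Let $\cH$ be the Hilbert space obtained by dividing out null vectors and completing.

\subsection{Free energy balance}

We measure dissipation by
\[
I(\nu)=\nu\big(\,[\nu(\sigma_o|\text{all other spins})-\bar\sigma_o]^2\big).
\]
Let $K_t(W)$ be the relative entropy of $\nu_t$ with respect to $\rho_{\beta,m(t)}$ on $W$. Let $F_0$ be the expression defining $\Phi$, evaluated at $\beta$ on the marginals of $\nu_0$. It exceeds $\Phi(\beta,m_0)$ by $(d/p)K_0(a)=O((\beta-\beta_0)^2)$. Put $\cD(t)=F_0-\Phi(\beta,m(t))$.

\begin{lemma}\label{lem:budget}
$\int_0^tI(\nu_{t'})\,dt'\le\cD(t)$, and $K_t(V_n)\le C^n\cD(t)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $W=C_{c_n}\cdots C_{c_1}$, with $W=\{o\}$ if $n=0$. This is the set of reduced words whose colors form a subsequence of $c_n,\dots,c_1$. With $S(\cdot)$ the entropy of a marginal of $\nu$, define
\[
\Sigma_W(\nu)=\frac1p\sum_{c=1}^dS(C_cW)-(d-1)S(W),\qquad F_W(\nu)=-\frac dp\beta\,\nu(\hat\sigma_a)-\Sigma_W(\nu).
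\]
We first show that
\begin{equation}
F_W(\nu_t)+\int_0^tI(\nu_{t'})\,dt'\le F_0 .
\label{eq:FW}
\end{equation}

Let $G$ consist of $d$ orderings of $N$ sites, each cut into consecutive $p$-tuples, and let $P(G)$ be uniform. The tuples are the plaquettes. Cyclic shifts inside them define an action of $\Gamma$, so each site $x$ sees a pattern $(\sigma_{x\gamma})_{\gamma\in\Gamma}$.

For a finite alphabet, there are $e^{NS(\pi)+o(N)}$ labelings with site frequencies $\pi$. The $c$-th ordering produces compatible tuple frequencies $\pi_c$ with probability $e^{N[S(\pi_c)/p-S(\pi)]+o(N)}$, a ratio of multinomial coefficients. Apply this to the labels $(\sigma_{xw})_{w\in W}$, which determine $\sigma$. Averaging $\pi_c$ over cyclic shifts can only increase its entropy. So the $P$-expected number of configurations whose empirical pattern law is close to $\nu$ is at most $e^{N[\Sigma_W(\nu)+\delta]}$, where $\delta$ is as small as we like if the neighborhood is small.

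Now choose $(G,\sigma(0))$ uniformly among the pairs whose tuple frequencies equal, for every color, a rounding of the plaquette marginal of $\nu_0$. Run the dynamics on $G$, call $P_t$ the joint law, and put
\[
\mathcal F_N(t)=\mathbb E\Big[\log\frac{P_t(G,\sigma)}{P(G)}-\beta\sum_a\hat\sigma_a\Big].
\]
The multinomial count gives $\mathcal F_N(0)=NF_0+o(N)$.

Exploring the neighborhoods of two random sites amounts to sampling without replacement, so they converge to independent copies of $\nu_0$. Information propagates at finite speed, so the empirical pattern law at time $t$ converges in probability to $\nu_t$. The weight $P(G)$ on pairs $(G,\sigma)$ has total mass $2^N$, and $P_t$ concentrates on a set of mass at most $e^{N[\Sigma_W(\nu_t)+\delta]}$. The log-sum inequality gives $\liminf\mathcal F_N(t)/N\ge F_W(\nu_t)$.

Let $x_i$ be the probability of $\sigma_i=1$ given $G$ and the other spins, and let $\bar x_i=(1+\bar\sigma_i)/2$. By (\ref{eq:ME}),
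\[
-\frac{d\mathcal F_N}{dt}=\sum_i\mathbb E\Big[(x_i-\bar x_i)\log\frac{x_i(1-\bar x_i)}{\bar x_i(1-x_i)}\Big]\ge4\sum_i\mathbb E(x_i-\bar x_i)^2 .
\]
By Jensen's inequality, the last expression decreases if we condition only on the spins within a fixed distance of a uniformly chosen site. Let $N$ and then that distance tend to infinity. Fatou's lemma and martingale convergence give (\ref{eq:FW}).

Next, $C_cW$ is the disjoint union of $p$ translates of the set of words in $W$ that do not start with color $c$. Hence $\frac1p\sum_c|C_cW|-(d-1)|W|=1$. The cross entropy $-\nu_t(\log\rho_{\beta,m(t)})$ on a site or cluster is an affine function of its size. Its contribution to $\Sigma_W$ is therefore the same as for $W=\{o\}$. Since $\log q-\beta\hat\sigma_a$ and $\log q_i$ are affine in the spins, and the magnetizations agree,
\[
F_W(\nu_t)=\Phi(\beta,m(t))+\frac1p\sum_cK_t(C_cW)-(d-1)K_t(W).
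\]
As $K_t(\{o\})=0$, the case $W=\{o\}$ of (\ref{eq:FW}) gives the first claim. In general, $K_t(C_cW)\le p\cD(t)+p(d-1)K_t(W)$. Iterating $dn$ times gives the second claim, because $(C_d\cdots C_1)^n\supset V_n$.
\end{proof}

\begin{lemma}\label{lem:gibbs}
Let $\Delta$ be $V_{n-1}$, or the part of a branch at depth less than $n$. Let $\theta$ be the total variation distance between $\nu_t(\cdot|\sigma_{\Delta^c})$ and the zero-field Gibbs measure in $\Delta$ with the same boundary spins. Then $\nu_t(\theta^2)\le C^nI(\nu_t)$.
\end{lemma}

\begin{proof}
The Poincar\'e constant in $\Delta$ is at most $C^n$ for every boundary condition, as in \cite{BKMP}. Indeed, deleting the plaquettes at the top of a subtree changes variances and Dirichlet forms by bounded factors, and leaves a product of single spins and shallower subtrees. Induction and tensorization give the bound.

Apply the Poincar\'e inequality to the square root of the conditional density. Its variance bounds $\theta^2$ up to a constant. The heat-bath probabilities are bounded below, so each of the $|\Delta|$ terms of its Dirichlet form has $\nu_t$-average $\lesssim I(\nu_t)$.
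\end{proof}

\subsection{Decay of correlations}

Call a function $Z_e$ of $O_e$ \emph{symmetric} if it is invariant under the automorphisms fixing $e$. It then has a well-defined copy $Z_{e'}$ at every other edge.

\begin{lemma}\label{lem:decay}
Let $\nu=\nu_t$, let $Z$ be symmetric, and let $e'$ be in generation $k$ below $e$. For $r\in\{4/3,2\}$, uniformly in $t$,
\[
\|\nu(Z_{e'}|O_e)-\nu(Z_e)\|_{L^r(\nu)}\lesssim b^{-k/8}\|Z_e\|_{L^r(\nu)} .
\]
\end{lemma}

\begin{proof}
The configuration at time $t$ is an equivariant function of the initial spins and of independent update randomness at each site. Together these variables form a Markov field, to which the cluster decomposition applies. The centered part of its $L^2$ space is the orthogonal sum of the spaces $H_W$, the spaces of functions of site $i$ with zero mean given $\sigma_i(0)$, and the closed span of the $\sigma_i(0)-m_0$. By (\ref{eq:var}) the covariance matrix is bounded, and its square root embeds this last span isometrically and equivariantly in $\ell^2$ of the sites.

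Assign each $H_W$ to the center of $W$ in the tree of sites and plaquettes, and the other components to their sites. For centered $f$, let $n_f(v)$ be the norm of the part assigned to the vertex $v$. This rule is equivariant, $\sum_vn_f(v)^2=\|f\|_2^2$, and $|\Cov(f,g)|\le\sum_vn_f(v)n_g(v)$.

Suppose $f$ is invariant under the stabilizer of $e$, and $g$ under that of $e'$. Cut the tree at the ancestor of $e'$ in generation $\lfloor k/2\rfloor$. The half containing $e'$ has at least $b^{\lfloor k/2\rfloor}$ disjoint images under the stabilizer of $e$. So it carries a fraction $\lesssim b^{-k/2}$ of $\sum n_f^2$. The same holds for $g$ on the other half. Hence $|\Cov(f,g)|\lesssim b^{-k/4}\|f\|_2\|g\|_2$.

Taking $g=Z_{e'}-\nu(Z_e)$ and $f=\nu(g|O_e)$ proves the case $r=2$, with $b^{-k/4}$. The same operator has norm at most $2$ on $L^1$, and Riesz--Thorin interpolation gives $r=4/3$.
\end{proof}

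For $e=(i,a)$ and $n\ge1$, let $X_e^n$ be the $\rho$-conditional mean of $\sigma_i-m$ given the spins at depth $n$ in the branch. By Bayes' rule, the likelihood ratio of those spins given $\sigma_i$ is
\begin{equation}
1+X_e^n\,\varphi(\sigma_i),\qquad\varphi(\sigma)=\frac{\sigma-m}{1-m^2}.
\label{eq:LR}
\end{equation}
It is bounded away from zero, since $\sigma_i$ couples to the branch through one plaquette.

\begin{lemma}\label{lem:moments}
At the spinodal, $\|X_e^n\|_{L^r(\mu)}\le C_rb^{-n/2}$ for every $r<\infty$. Moreover, summing over the children $e'$ of $e$,
\[
\Big\|X_e^{n+1}-\lambda\sum_{e'}X_{e'}^n\Big\|_{L^4(\mu)}\lesssim b^{-n}.
\]
\end{lemma}

\begin{proof}
We have $m_*+X_e^n=\tanh(h_*+u_n)$, where $u_n$ is the bias sent by the branch. By induction, $|u_n|$ is at most the bias sent by an all-plus boundary. That bias decreases to the largest fixed point, which is $u_*$. So $X_e^n\le o(1)$ uniformly. Being bounded and centered, $X_e^n$ tends to zero in every $L^r$.

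Write $X_{e'}=X_{e'}^n$ for the children $e'=(j,a')$. By (\ref{eq:LR}),
\[
X_e^{n+1}=\frac1{\mathcal N}\sum_{\sigma_a}q(\sigma_a)(\sigma_i-m)\prod_{e'}[1+X_{e'}\varphi(\sigma_j)],\qquad
\mathcal N=\sum_{\sigma_a}q(\sigma_a)\prod_{e'}[1+X_{e'}\varphi(\sigma_j)].
\]
The joint law of the $X_{e'}$ has density $\mathcal N$ with respect to the product of their laws. With $Q=\sum_{e'\ne e''}|X_{e'}X_{e''}|$, expansion gives
\begin{equation}
\mathcal N=1+O(Q),\qquad X_e^{n+1}=\lambda\sum_{e'}X_{e'}+O(Q).
\label{eq:rec}
\end{equation}
Let $M_r(n)=\mu(|X_e^n|^r)$. By (\ref{eq:marginal}) and (\ref{eq:rec}), $M_2(n+1)\le b^{-1}M_2(n)[1+CM_2(n)^{1/2}]$. Since $M_2\to0$, it decays geometrically. The product of the brackets then converges, so $M_2(n)\lesssim b^{-n}$.

For an integer $r\ge3$, $\mathcal N|X_e^{n+1}|^r$ is at most $\lambda^r\sum|X_{e'}|^r$ plus a constant times a sum of monomials of degree $r$, each involving at least two of the $|X_{e'}|$. Induction on $r$ gives $M_r(n+1)\le b^{1-r}M_r(n)+C_rb^{-rn/2}$. As $b^{1-r}<b^{-r/2}$, the first claim follows. The second follows from (\ref{eq:rec}) and the case $r=8$.
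\end{proof}

\subsection{Error of the factorization}

The next lemma is the central estimate.

\begin{lemma}\label{lem:main}
Let $\nu=\nu_t$, $\rho=\rho_{\beta,m(t)}$ and $I=I(\nu)$. Suppose that
\begin{equation}
|m(t)-m_*|\le s,\qquad|\beta-\beta_*|\le s^2,\qquad\cD(t)\le s^3 .
\label{eq:hyp}
\end{equation}
Then for every local $g$, as $s\to0$,
\[
|\nu(g)-\rho(g)|\le\big[C\|g\|_\cH+o(1)\big]\,(s^2+I/s^2).
\]
The constant $C$ does not depend on $g$, and the $o(1)$ depends only on $g$ and $s$.
\end{lemma}

\begin{proof}
For $e=(i,a)$ and $x\in\{\pm1\}^{p-1}$, define the error of the cavity probability,
\[
\alpha_e(x)=\nu(\sigma_{a\setminus i}=x\,|\,O_e)-q(x|\sigma_i).
\]
This is a vector of symmetric functions. We derive a linear equation for it and show that the equation is a contraction. A dot denotes summation over $x$, and $\|\cdot\|_r$ is the $L^r(\nu)$ norm, with $r\in\{4/3,2\}$. The integers $n,k\ge1$ will be fixed independently of $s$, and $\ell=n+k$.

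\emph{Step 1: response to the error.} Let $Y$ depend on $\sigma_i$ and on the branch down to depth $\ell$. Put $R_e[Y]=\nu(Y|O_e)-\rho(Y|\sigma_i)$. Reveal the plaquettes of the branch one at a time, parents before children. The $\rho$-martingale increment of $Y$ at $e'=(j,a')$ has the form $c_{e'}(\sigma_{a'\setminus j})$. The vector $c_{e'}$ depends on earlier spins and has zero mean under $q(\cdot|\sigma_j)$. Those spins and $O_e$ are all part of $O_{e'}$, so
\begin{equation}
R_e[Y]=R_e^\alpha[Y],\qquad\text{where}\quad R_e^\zeta[Y]:=\sum_{e'}\nu(c_{e'}\cdot\zeta_{e'}\,|\,O_e).
\label{eq:response}
\end{equation}
For any vector $\zeta$ of symmetric functions, $R_e^\zeta[Y]$ is symmetric.

Let $\cG$ be the symmetric event that $\nu(\cdot|O_e)\le2\rho(\cdot|\sigma_i)$ on the branch down to depth $\ell$. Put $[\![Y]\!]=\sum_{e'}\|c_{e'}\|_{L^4(\rho)}$. The conditional H\"older inequality gives
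\begin{equation}
\|1_\cG R_e^\zeta[Y]\|_r\lesssim[\![Y]\!]\,\|\zeta\|_r .
\label{eq:holder}
\end{equation}
If $Y$ depends only on $\sigma_j$ and on the first $n'$ levels of the branch of $e'=(j,a')$, then
\begin{equation}
[\![Y]\!]\lesssim b^{3n'/4}\|Y\|_{L^4(\rho)} .
\label{eq:triple}
\end{equation}
Indeed, there are $O(b^{n'})$ increments in that branch, and by Burkholder's inequality their fourth moments sum to $O(\rho(Y^4))$. The only other nonzero increments belong to ancestors of $e'$. They decay geometrically with ratio $\lambda$, because $\rho(Y|\sigma_j)$ is affine in $\sigma_j$.

\emph{Step 2: moving down the branch.} Let $\psi_x$ be the $\rho$-probability of $\sigma_{a\setminus i}=x$ given $\sigma_i$ and the spins at depth $\ell$. We have $\rho(\psi_x|\sigma_i)=q(x|\sigma_i)$ and $B=O(s^2)$. So Lemma~\ref{lem:gibbs} gives
\begin{equation}
\alpha_e(x)=R_e[\psi_x]+\xi_1(x),\qquad\|\xi_1\|_2\le C_\ell(\sqrt I+s^2).
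\label{eq:xi1}
\end{equation}
By (\ref{eq:LR}), summing over the children $e'=(j,a')$ of $e$,
\[
\psi_x=q(x|\sigma_i)+\sum_{e'}v_j(x)X_{e'}^{\ell-1}+O\Big(\sum_{e'}(X_{e'}^{\ell-1})^2\Big),\qquad
v_j(x)=q(x|\sigma_i)\,[\varphi(x_j)-\rho(\varphi(\sigma_j)|\sigma_i)].
\]
Apply the linearization (\ref{eq:rec}) another $k-1$ times. Then replace each $X^n_{e'}$, with $e'=(j',a')$, by $\tilde X_{e'}=X_{e'}^n-\rho(X_{e'}^n|\sigma_{j'})$. This defines a remainder $Y_x$ through
\begin{equation}
\psi_x=q(x|\sigma_i)+\lambda^{k-1}\sum_{e'\in\text{generation }k}v_{j(e')}(x)\,\tilde X_{e'}+Y_x ,
\label{eq:psi}
\end{equation}
where $j(e')$ is the site of $a\setminus i$ above $e'$.

At the spinodal, the coefficients in each generation have bounded sum, by (\ref{eq:marginal}). A linearization error of depth $n'$ has $L^4$ norm $\lesssim b^{-n'}$, by Lemma~\ref{lem:moments}. Also $\rho(X_{e'}^n|\sigma_{j'})=M_2(n)\varphi(\sigma_{j'})=O(b^{-n})$. So (\ref{eq:triple}) gives
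\begin{equation}
[\![Y_x]\!]\lesssim\sum_{n'\ge n}b^{3n'/4}b^{-n'}\lesssim b^{-n/4},
\label{eq:Y}
\end{equation}
with a constant independent of $k$. For fixed $n$ and $k$, continuity gives the same bound, and $(b\lambda)^{k-1}\le2$, for all small $s$.

\emph{Step 3: contraction.} Put $Z^\zeta_{e'}=R_{e'}^\zeta[X_{e'}^n]$. This is a symmetric function, with $\|Z^\zeta\|_r\le C_n\|\zeta\|_r$. We have $R_e[\tilde X_{e'}]=\nu(Z^\alpha_{e'}|O_e)$, and by invariance this is the same for all $e'$ in generation $k$. With $v=(d-1)\sum_jv_j$, equations (\ref{eq:response}), (\ref{eq:xi1}) and (\ref{eq:psi}) give
\begin{equation}
\alpha_e=(b\lambda)^{k-1}\,v\;\nu(Z^\alpha_{e'}|O_e)+1_\cG R_e^\alpha[Y]+\xi_1+\xi_2,\qquad|\xi_2|\le C_\ell1_{\cG^c}.
\label{eq:alpha}
\end{equation}

The part of the first term that comes from the mean of $Z^\alpha$ does not contract. We remove it using the equality of the magnetizations. Let $\chi(\zeta)=\nu\big(\sum_x\zeta_e(x)\sum_jx_j\big)$. Then
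\[
\chi(\alpha)=\sum_{j\in a\setminus i}\nu\big(\sigma_j-m-\lambda(\sigma_i-m)\big)=0,\qquad
\chi(v)=\frac{d-1}{1-m^2}\,\nu\Big(\Var_q\Big(\sum_{j\in a\setminus i}\sigma_j\Big|\sigma_i\Big)\Big)\gtrsim1 .
\]
So $\mathsf P\zeta=\zeta-v\chi(\zeta)/\chi(v)$ has norm $\lesssim1$ on both spaces, fixes $\alpha$ and annihilates $v$. Applying it to (\ref{eq:alpha}) gives $\alpha=\mathsf T\alpha+\mathsf P\xi_1+\mathsf P\xi_2$, where
\[
\mathsf T\zeta=\mathsf P\Big\{(b\lambda)^{k-1}v\,\big[\nu(Z^\zeta_{e'}|O_e)-\nu(Z^\zeta_{e'})\big]+1_\cG R_e^\zeta[Y]\Big\}.
\]
By Lemma~\ref{lem:decay}, (\ref{eq:holder}) and (\ref{eq:Y}), the norm of $\mathsf T$ is $\lesssim C_nb^{-k/8}+b^{-n/4}$ on both $L^2$ and $L^{4/3}$. Fix $n$, and then $k$, so that both norms are at most $1/2$. Inverting $1-\mathsf T$ on each source separately, we obtain
\begin{equation}
\alpha=\alpha^{(1)}+\alpha^{(2)},\qquad\|\alpha^{(1)}\|_2\lesssim\sqrt I+s^2\lesssim s^2+I/s^2,\qquad\|\alpha^{(2)}\|_{4/3}\lesssim\nu(\cG^c)^{3/4}.
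\label{eq:split}
\end{equation}

\emph{Step 4: the event $\cG^c$ is rare.} Fix $\delta>0$ such that $\cG$ holds whenever $\nu(\cdot|O_e)$ is within $4\delta$ of $\rho(\cdot|\sigma_i)$ in total variation, down to depth $\ell$. Let $J=\lfloor c\log(1/s)\rfloor$, with $c>0$ so small that $b^J$ and the factors $C^J$ of Lemmas~\ref{lem:budget} and \ref{lem:gibbs} are at most $s^{-1/10}$.

Let $\mathcal A$ be the event that $|X_{e'}^{J-\ell}|\le\delta'$ throughout generation $\ell$, where these variables are computed under $\mu$. By (\ref{eq:LR}) we can fix $\delta'$ so that, on $\mathcal A$, conditioning on depth $J$ moves the law $\mu(\cdot|\sigma_i)$ of the first $\ell$ levels by at most $\delta$.

Lemma~\ref{lem:moments}, with a large moment, gives $\mu(\mathcal A^c)\le s^3$ for small $s$. Since $sb^J\to0$, we have $\rho\le2\mu$ on a ball of radius $J$. Relative entropy dominates squared Hellinger distance, so
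\[
\nu(\mathcal A^c)\le2\rho(\mathcal A^c)+2K_t(V_J)\lesssim s^{3-1/10}.
\]
Take $\theta$ from Lemma~\ref{lem:gibbs} at depth $J$. The Gibbs kernels at $\beta$ and $\beta_*$ in that block differ by $O(s^2b^J)=o(1)$. The distance between $\nu(\cdot|O_e)$ and $\rho(\cdot|\sigma_i)$ down to depth $\ell$ is therefore at most $\delta+o(1)+\nu(\mathcal A^c|O_e)+\nu(\theta|O_e)$. The Markov and Chebyshev inequalities give $\nu(\cG^c)\lesssim s^{-1/10}(s^3+I)$. Since $I^{3/4}\le s\,(s^2+I/s^2)$,
\begin{equation}
\|\alpha^{(2)}\|_{4/3}\lesssim s^{-3/40}(s^{9/4}+I^{3/4})=o(1)\,(s^2+I/s^2).
\label{eq:rare}
\end{equation}

\emph{Step 5: conclusion.} The measures $\nu$ and $\rho$ are invariant and have the same magnetization. So (\ref{eq:tips}), taken with respect to $\rho$, gives
\[
\nu(g)-\rho(g)=\sum_{e=(o,a)}\nu(g_e\cdot\alpha_e).
\]
By Lemma~\ref{lem:budget}, $\nu\to\mu$ on finite sets as $s\to0$. Hence (\ref{eq:tipnorm}) bounds the $L^2(\nu)$ norm of the vector $g_e$ by $C\|g\|_\cH+o(1)$. Its supremum stays bounded. Equations (\ref{eq:split}) and (\ref{eq:rare}) finish the proof.
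\end{proof}

\subsection{The slow observable}

Let $\cE(f,g)$ be the bilinear form of $\cE$. By translation invariance, $\cE(f,g)=-\sum_\gamma\mu(Lf\;\gamma g)$. The measure $\rho$ is invariant under the heat-bath averages in the field $B$. These differ from $E_i$ by $B\Cov_i(\sigma_i,\cdot)+O(B^2)$. Therefore, as $(\beta,m)$ tends to the spinodal,
\begin{equation}
\rho_{\beta,m}(L_\beta f)=-B(\beta,m)\,[\cE(\sigma_o,f)+o(1)].
\label{eq:drift}
\end{equation}
By (\ref{eq:B}), this implies $(Lf)'=0$ for every local $f$.

\begin{lemma}\label{lem:slow}
For every $\delta>0$ there is a local $f$ with $f'=1$, $\|Lf\|_\cH\le\delta$ and $|\cE(\sigma_o,f)-\Lambda|\le\delta$.
\end{lemma}

\begin{proof}
Put $\mathsf Mg=-Lg^\perp$. Then $\langle\mathsf Mg,f\rangle_\cH=\cE(g^\perp,f^\perp)$, so $\mathsf M$ is a well-defined, symmetric, nonnegative operator on the local vectors of $\cH$. If $g'=0$, the coefficients $c_i$ of $g$ sum to zero, so $\sum_ic_iL\sigma_i$ is null and $\mathsf Mg=-Lg$ in $\cH$. Since $(Lf)'=0$ always, $\mathsf M^ng=(-L)^ng^\perp$.

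The generator sends $\hat\sigma_S$ to a combination of monomials of total weight $\lesssim|S|$. Each of them needs at most $d$ more plaquettes in its supporting cluster. With (\ref{eq:Hbound}) this gives $\|\mathsf M^ng\|_\cH\le C_g^{n+1}n!$. Nelson's theorem \cite{RS} states that a symmetric operator with a dense set of vectors obeying such a bound is essentially self-adjoint. We write $\mathsf M$ also for the closure.

Let $w=L\sigma_o\in\cH$, with spectral measure $\varpi$. If $f'=1$ then $\cE(f)=\cE(\sigma_o+f^\perp)$. Hence
\[
\Lambda=\cE(\sigma_o)-\sup_{g\text{ local}}\big[2\langle w,g\rangle_\cH-\langle g,\mathsf Mg\rangle_\cH\big]=\cE(\sigma_o)-\int\frac{d\varpi(x)}x .
\]
The integral is finite because $\Lambda\ge0$, so $\varpi$ has no atom at zero. Put $g_z=(z+\mathsf M)^{-1}w$ and let $z\downarrow0$. Then $w-\mathsf Mg_z\to0$ and $\langle w,g_z\rangle_\cH\to\cE(\sigma_o)-\Lambda$.

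Take $z$ small, choose a local $g$ close to $g_z$ in the graph norm, and set $f=\sigma_o+g^\perp$. Then $Lf=w-\mathsf Mg$ and $\cE(\sigma_o,f)=\cE(\sigma_o)-\langle w,g\rangle_\cH$, as required.
\end{proof}

\subsection{Time evolution}

We now prove the theorem. In the setting of (ii), $\cD(t)=\int_{m(t)}^{m_0}B\,dm+O(\varepsilon^4)$. So there is a constant $C_0$ such that (\ref{eq:hyp}) holds on $[0,t_2]$ whenever $s$ is small and
\[
s\ge C_0\Big(\varepsilon+\max_{t\le t_2}|m(t)-m_*|\Big).
\]
We claim that, for such $s$ and all $t_1\le t_2$,
\begin{equation}
\Big|m(t_2)-m(t_1)+\Lambda\int_{t_1}^{t_2}B(\beta,m(t))\,dt\Big|\le\omega(s)\,[s+s^2(t_2-t_1)],\qquad\omega(s)\to0\text{ as }s\to0.
\label{eq:window}
\end{equation}

Take $f$ from Lemma~\ref{lem:slow}. By Lemma~\ref{lem:budget} and Pinsker's inequality,
\begin{equation}
\nu_t(g)=\rho_{\beta,m(t)}(g)+O(s^{3/2})\quad\text{for every local }g.
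\label{eq:pinsker}
\end{equation}
In particular $\nu_t(f)=\mu(f)+m(t)-m_*+o(s)$. On the other hand, with $\rho=\rho_{\beta,m(t)}$,
\[
\frac d{dt}\nu_t(f)=\rho(L_\beta f)+(\nu_t-\rho)(Lf)+(\nu_t-\rho)(L_\beta f-Lf).
\]
By (\ref{eq:drift}), the first term is $-\Lambda B+O(\delta s^2)+o(s^2)$. By Lemma~\ref{lem:main}, the second is at most $[C\delta+o(1)](s^2+I/s^2)$ in absolute value. By (\ref{eq:pinsker}), the third is $o(s^2)$. Integrate, and use $\int I\,dt\le s^3$ from Lemma~\ref{lem:budget}. Since $\delta$ is arbitrary, (\ref{eq:window}) follows.

\emph{Proof of (ii).} Fix $\tau_1<\tau_*$ and $Y>1+\max_{[0,\tau_1]}|y|$. Put $y_\varepsilon(\tau)=[m(\tau/\varepsilon)-m_*]/\varepsilon$. Until $|y_\varepsilon|$ reaches $Y$, we may use (\ref{eq:window}) with $s=C_0(1+Y)\varepsilon$. It gives, uniformly for $\tau\le\tau_1$,
\[
y_\varepsilon(\tau)=y_0-\Lambda\int_0^\tau(A_1\kappa+A_2y_\varepsilon^2)\,d\tau'+o(1).
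\]
By Gronwall's inequality, $Y$ is not reached and $y_\varepsilon\to y$ uniformly. The statement about local observables is (\ref{eq:pinsker}). We have not used that $\Lambda>0$.

\emph{Proof of (i).} Suppose $\Lambda=0$, and apply (ii) with $\kappa=1$ and $\nu_0=\mu$. Then $m(t)-m_*=o(\varepsilon)$ up to time $1/\varepsilon$, so $\cD(1/\varepsilon)=o(\varepsilon^3)$. By Lemma~\ref{lem:budget}, there is a time $t\le1/\varepsilon$ at which $I=o(\varepsilon^4)$. At that time $B=[A_1+o(1)]\varepsilon^2$.

Fix $n$. Let $U_n$ be the zero-field Gibbs mean of $\sigma_o-m_*$ in $V_{n-1}$, as a function of the boundary spins, and let $g=\sigma_o-m_*-U_n$. Lemma~\ref{lem:gibbs} gives $\nu_t(g)=o(\varepsilon^2)$. Linear response in the finite block gives
\[
\rho(g)=B\,[\chi_n+o(1)],\qquad\chi_n=\sum_{j\in V_{n-1}}\big[\Cov_\mu(\sigma_o,\sigma_j)-\Cov_\mu(U_n,\sigma_j)\big].
\]
By (\ref{eq:pinsker}), evaluating $g$ at $\beta_*$ instead of $\beta$ changes $(\nu_t-\rho)(g)$ by $o(\varepsilon^2)$. So Lemma~\ref{lem:main}, with $s=2C_0\varepsilon$, yields $\chi_n\lesssim\|g\|_\cH=\|U_n\|_\cH$, with a constant independent of $n$.

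By (\ref{eq:LR}), $|U_n|\lesssim\sum_{a\ni o}|X^n_{(o,a)}|$. Lemma~\ref{lem:moments} gives $\mu(U_n^2)\lesssim b^{-n}$, so $\|U_n\|_\cH\lesssim1$ by (\ref{eq:Hbound}). The second sum in $\chi_n$ is also bounded, by (\ref{eq:var}). But the first sum grows linearly in $n$, by (\ref{eq:marginal}). This contradiction proves $\Lambda>0$.

Suppose next that a local $f$ attains the infimum. Then $\cE(f,g^\perp)=0$ for all local $g$, so $\|Lf\|_\cH=0$. Together with $(Lf)'=0$, equations (\ref{eq:tips}) and (\ref{eq:tipnorm}) show that $Lf$ is a constant plus finitely many terms $g-\gamma g$.

A free product of finite groups is residually finite. So $\Gamma$ has a finite quotient into which a ball much larger than all these supports injects. On the corresponding hypergraph, let $F$ be the sum of all translates of $f$. Then $LF$ is constant, and it vanishes because its Gibbs mean is zero. The finite chain is irreducible, so $F$ is constant. Flipping one spin then shows that $\cE(f)=0$, which contradicts $\Lambda>0$.

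\emph{Proof of (iii).} Part (ii) gives $\liminf\varepsilon t_\eta\ge\tau_*$. Since $\tau_*<\infty$, $y$ decreases to $-\infty$. Fix a large $Y>1+|y_0|$. For small $\varepsilon$, the magnetization reaches $m_*-Y\varepsilon$ before time $\tau_*/\varepsilon$, without having exceeded $m_*+Y\varepsilon$.

Suppose that $m_*-m$ has just reached a value $x\in[Y\varepsilon,\eta]$, and that $|m-m_*|\le x$ until then. While $m_*-m$ stays in $[x/2,2x]$ we have $B\ge A_2x^2/8$, provided $Y$ is large and $\eta$ is small. Use (\ref{eq:window}) with $s=3C_0x$, over a time at most $16/(\Lambda A_2x)$. For small $\eta$, its right side is at most $x/4$. So $m_*-m$ cannot return to $x/2$, and it reaches $2x$ within that time.

Summing over $x=Y\varepsilon,2Y\varepsilon,4Y\varepsilon,\dots$ gives $\limsup\varepsilon t_\eta\le\tau_*+32/(\Lambda A_2Y)$. Letting $Y\to\infty$ proves (iii). Formula (\ref{eq:life}) is the case $\kappa=1$, $y_0=\sqrt{A_1\kappa_0/A_2}$. \qed

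\subsection{Comparison with the CME}

For $p=3$ and $d=4$, the spinodal condition is $\sinh6u_*=6\sinh2u_*$. Hence $\sinh2u_*=\sqrt3/2$, $\cosh2h_*=2\sqrt7$ and $\cosh2\beta_*=7\sqrt7/10$. With $\sigma_o$ removed, $D=\sum_{a\ni o}\hat\sigma_{a\setminus o}$ takes the absolute values $4,2,0$ with relative weights $785$, $232\sqrt7$, $168$. Averaging with these weights,
\[
\cE(\sigma_o)=\frac{\langle1/\cosh\beta_*D\rangle}{\langle\cosh\beta_*D\rangle}=\frac{785/5.86+232/0.7+168}{5904.9}<0.1073 .
\]

The rest of this subsection is a formal slow-mode calculation. It assumes that the other modes of the CME are stable, and it is not used in the theorem. Let $P_\sigma^{xx'}$ be the homogeneous cavity probabilities of \cite{source}, given $\sigma_i=\sigma$, and put $n_\sigma=\sigma(1-4P_\sigma^{+-})$. Let $w(z,n)$ be the mean of $\frac12[1-\tanh\beta(z+z_1+z_2+z_3)]$ over independent signs $z_1,z_2,z_3$ of mean $n$. The CME reads
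\[
\dot P_\sigma^{++}=2\big[P_\sigma^{+-}w(-\sigma,n_-)-P_\sigma^{++}w(\sigma,n_+)\big],\qquad
\dot P_\sigma^{--}=2\big[P_\sigma^{+-}w(-\sigma,n_+)-P_\sigma^{--}w(\sigma,n_-)\big].
\]
Write $P_\sigma$ as $q(\cdot|\sigma)$, at a slowly varying $h$, plus a small correction. Linearize at the spinodal in this correction, in $B$ and in $\dot h$. Eliminating all corrections except $\delta n_\pm$ leaves
\[
0.2638\,\delta n_++0.05505\,\delta n_-=-0.1954\,B-0.3154\,\dot h,\qquad
2.014\,\delta n_++0.4204\,\delta n_-=0.9361\,B+1.300\,\dot h .
\]
The left sides are proportional, as they must be at the spinodal. Solvability requires $\dot h\approx-0.655\,B$. Since $\partial_hm=16/75$, the CME predicts $\dot m\approx-0.140\,B$.

\end{document}
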